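\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\w}{\omega}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Ca}{{}^{\omega}2}
\newcommand{\cc}{\mathfrak c}
\newcommand{\X}{\mathcal X}
\newcommand{\LL}{\mathcal L}
\newcommand{\sse}{\subseteq}
\newcommand{\rest}{{\restriction}}
\newcommand{\set}[1]{\{\,#1\,\}}
\newcommand{\cl}[1]{\overline{#1}}

\title{Separating Baumgartner's ultrafilters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baumgartner proved from Martin's Axiom for $\sigma$-centered partial orderings
that the $P$-points and the discrete, scattered, measure zero and nowhere dense
ultrafilters are different classes. We give a short proof in which no partial
ordering is constructed. One diagonal argument lets us thin out the members of
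a filter base independently of each other.
\end{abstract}

\maketitle

\section{Five classes of ultrafilters}

Let $I$ be a family of subsets of $\Ca$. Following Baumgartner \cite{B}, call
an ultrafilter $u$ on a countably infinite set $D$ an \emph{$I$-ultrafilter} if
every $F:D\to\Ca$ maps some member of $u$ onto a member of $I$. The
\emph{discrete}, \emph{scattered}, \emph{measure zero} and \emph{nowhere dense}
ultrafilters arise when $I$ consists, respectively, of the discrete sets, the
scattered sets, the sets with null closure and the nowhere dense sets. The
choice of $D$ is immaterial. Our examples live on the set $\Q\sse\Ca$ of
eventually zero sequences.

We write $m$ for the usual measure on $\Ca$ and $[s]$ for the clopen set of
extensions of a finite sequence $s$. The \emph{limit} of $F$ along $u$ is the
point $y$ with $F^{-1}[y\rest n]\in u$ for all $n$. An \emph{ideal} is a
nonempty family closed under subsets and finite unions. Every $X\sse\Ca$ has a
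largest dense-in-itself subset $d(X)$. The set $X$ is scattered if
$d(X)=\emptyset$, and $X-d(X)$ is always scattered. A scattered subset of a
dense-in-itself set $Z$ is nowhere dense in $Z$, so the scattered sets form an
ideal of nowhere dense sets.

\begin{proposition}\label{impl}
Among the conditions
\begin{enumerate}
\item[(i)] $u$ is a $P$-point,
\item[(ii)] $u$ is discrete,
\item[(iii)] $u$ is scattered,
\item[(iv)] $u$ is measure zero,
\item[(v)] $u$ is nowhere dense,
\end{enumerate}
we have
$\mathrm{(i)}\Rightarrow\mathrm{(ii)}\Rightarrow\mathrm{(iii)}\Rightarrow\mathrm{(v)}$
and $\mathrm{(i)}\Rightarrow\mathrm{(iv)}\Rightarrow\mathrm{(v)}$.
\end{proposition}

\begin{proof}
Let $u$ be a $P$-point and $y$ the limit of $F$ along $u$. As in Booth
\cite{Booth}, take $A\in u$ almost contained in every $F^{-1}[y\rest n]$. Then
$F(A)$ has no limit point other than $y$, so its closure is countable and
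hence null. Also $F(A)$ is covered by the discrete sets $\{y\}$ and
$F(A)-\{y\}$, one of which has its preimage in $u$. The other implications
come from inclusions between the families $I$.
\end{proof}

Our subject is the following result, \cite[Theorem 1.4]{B}.

\begin{theorem}[Baumgartner]\label{main}
Under Martin's Axiom for $\sigma$-centered partial orderings, none of the
conditions {\rm(ii)--(v)} implies the one before it.
\end{theorem}

Three ultrafilters will suffice:
\begin{enumerate}
\item[(a)] one that is discrete but not measure zero (Theorem \ref{A});
\item[(b)] one that is measure zero but not scattered (Theorem \ref{B});
\item[(c)] one that is scattered but not discrete (Theorem \ref{C}).
\end{enumerate}
Indeed, by Proposition \ref{impl} the first is nowhere dense and is not a
$P$-point, so it refutes both (ii)$\Rightarrow$(i) and (v)$\Rightarrow$(iv).

\medskip
\emph{Remark.} In \cite[Theorem 1.2]{B} the implication
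(iii)$\Rightarrow$(iv) is also asserted, on the ground that scattered sets
have null closure. They need not: consider the midpoints of the gaps of a
Cantor set of positive measure in $[0,1]$. By (a), the implication itself
fails under the hypothesis of Theorem \ref{main}. We claim no priority for
this. Under CH it follows from Hong and Zhang's discrete ultrafilter that is
not a density zero ultrafilter \cite{HZ}, since a set of integers with null
$2$-adic closure has density zero. For the further study of these classes see
Brendle \cite{Br} and Brendle and Fla\v skov\'a \cite{BF}.
\medskip

Baumgartner refutes (iv)$\Rightarrow$(iii) and (v)$\Rightarrow$(iv) by
designing two partial orderings, each with three families of dense sets
\cite[Lemmas 1.5 and 1.6]{B}. Their conditions must shrink the image of a
function while keeping promises made to the members of a filter base. The
recent construction of a nonscattered Laver ultrafilter by Horvath and
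\"Ozalp \cite{HO}, which gives more than (b) from Martin's Axiom for
$\sigma$-linked orderings, uses an ordering of the same kind.

Here the two tasks are separated. The filter base is handled once, in \S2,
with no mention of measure or scatteredness. The shrinking is done in \S3, in
ZFC and for one set at a time. Example (c), in \S4, is Baumgartner's own, but
we do not need his theory of discrete ideals, scattered unions and levels.

Martin's Axiom for $\sigma$-centered orderings enters only through its
standard consequences $\mathfrak p=\cc$ and $\mathfrak b=\cc$ (see
\cite{Blass}), namely:
\begin{enumerate}
\item[(P)] If a family of fewer than $\cc$ subsets of a countably infinite set
has all its finite intersections infinite, then some infinite set is almost
contained in every member of the family.
\item[(B)] Given fewer than $\cc$ functions from a countable set to $\w$, some
function exceeds each of them at all but finitely many arguments.
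\end{enumerate}

\section{Extending filter bases}

Say that an ideal $I$ has the \emph{covering property} if for every
$\LL\sse I$ with $|\LL|<\cc$ there are $L_k\in I$, $k<\w$, such that each
member of $\LL$ is contained in a single $L_k$. This is a familiar variant of
additivity; see \cite{BrS,CGMY}.

\begin{theorem}\label{general}
Assume {\rm(B)}. Let $J$ be a proper ideal on $\Q$. For each $F:\Q\to\Ca$ let
$I_F$ be an ideal of subsets of $\Ca$ with the covering property, and suppose
that
\begin{equation}\tag{$*$}
\text{every $X\sse\Q$ not in $J$ has a subset $Y\notin J$ with $F(Y)\in I_F$.}
\end{equation}
Then there is an ultrafilter $u$ on $\Q$, disjoint from $J$, such that for
every $F$ there are $B\in u$ and $y\in\Ca$ with
\begin{equation}\tag{$**$}
F(B)-[y\rest n]\in I_F\quad\text{for all }n<\w.
\end{equation}
\end{theorem}

\noindent\emph{Proof.}
By a \emph{base} we mean a nonempty family of subsets of $\Q$ that is closed
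under finite intersections and disjoint from $J$. A base together with the
complements of the members of $J$ generates a proper filter, so every base
extends to an ultrafilter disjoint from $J$. The reduction of the theorem to
the next lemma is the usual one, formulated in general by Filip\'ow, Kowitz
and Kwela \cite[\S3]{FKK}. The diagonal union in its proof is modeled on
Ketonen's construction of a $P$-point \cite{K}.

\begin{lemma}\label{step}
Let $\X$ be a base with $|\X|<\cc$, and let $F:\Q\to\Ca$. There are $B\sse\Q$
and $y\in\Ca$ satisfying $(**)$ such that $B\cap X\notin J$ for all $X\in\X$.
\end{lemma}

\begin{proof}
Let $y$ be the limit of $F$ along an ultrafilter that includes $\X$ and is
disjoint from $J$. For $X\in\X$ and $n<\w$ we have
$X\cap F^{-1}[y\rest n]\notin J$, so by $(*)$ we may choose
\[
Y_{X,n}\sse X\cap F^{-1}[y\rest n]\quad\text{with}\quad
Y_{X,n}\notin J,\quad F(Y_{X,n})\in I_F.
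\]
The covering property gives sets $L_k\in I_F$ and functions $h_X:\w\to\w$ with
$F(Y_{X,n})\sse L_{h_X(n)}$. Since $I_F$ is an ideal we may take the $L_k$
increasing. By (B) let $g$ eventually exceed every $h_X$, and put
\[
B=F^{-1}\Bigl(\,\bigcup_{n<\w}\bigl(L_{g(n)}\cap[y\rest n]\bigr)\Bigr).
\]
Then $F(B)-[y\rest n]\sse\bigcup_{i<n}L_{g(i)}$, which gives $(**)$. If
$X\in\X$ and $g(n)\ge h_X(n)$, then $Y_{X,n}\sse B\cap X$, so
$B\cap X\notin J$.
\end{proof}

List all functions from $\Q$ to $\Ca$ as $F_\alpha$, $\alpha<\cc$. Obtain
$B_\alpha$ recursively by applying the lemma to $F_\alpha$ and the base of
finite intersections of members of $\{\Q\}\cup\set{B_\beta:\beta<\alpha}$. The
finite intersections of all the $B_\alpha$ form a base. Any ultrafilter
extending it and disjoint from $J$ is as required. \qed

\section{Discrete and measure zero ultrafilters}

We apply Theorem \ref{general} twice. Each time one lemma checks the covering
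property and another checks $(*)$.

\begin{theorem}\label{A}
Assume {\rm(B)}. There is a discrete ultrafilter that is not measure zero.
\end{theorem}

\noindent\emph{Proof.}
Let $J$ consist of the subsets of $\Q$ with null closure. Given $F:\Q\to\Ca$,
write $R$ for the countable set $F(\Q)$, and let $I_F$ be the ideal of subsets
of $R$ that have only finitely many limit points \emph{in $R$}. The first
lemma is a standard use of (B); compare \cite{CH}.

\begin{lemma}
$I_F$ has the covering property.
\end{lemma}

\begin{proof}
Let $\LL\sse I_F$ with $|\LL|<\cc$. For $L\in\LL$ choose $h_L:R\to\w$ so that
$L\cap[q\rest h_L(q)]\sse\{q\}$ for all but finitely many $q\in R$. Let $g$
exceed each $h_L$ at all but finitely many points. For finite $E\sse R$ put
\[
L_E=R-\bigcup_{q\in R-E}\bigl([q\rest g(q)]-\{q\}\bigr).
\]
No point of $R-E$ is a limit point of $L_E$, so $L_E\in I_F$. There are
countably many $L_E$, and each $L\in\LL$ is contained in one of them.
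\end{proof}

\begin{lemma}
If $X\sse\Q$ and $m(\cl X)>0$, then there is $Y\sse X$ such that $m(\cl Y)>0$
and $F(Y)$ has at most one limit point in $R$.
\end{lemma}

\begin{proof}
Let $G$ be the closure in $\Ca\times\Ca$ of the graph of $F\rest X$. By
compactness $G$ projects onto $\cl X$. For $x\in\cl X$ let $\varphi(x)$ be the
lexicographically least $z$ with $(x,z)\in G$. Each set
$\set{x:\varphi(x)\le z}$ is the projection of a compact set, so $\varphi$ is
Borel. Thus $\mu(C)=m(\varphi^{-1}(C))$ defines a nonzero finite Borel measure
on $\Ca$. There is a compact $C$ with $\mu(C)>0$ and $|C\cap R|\le1$: if
$\mu(R)>0$ take a singleton, and otherwise apply inner regularity to $\Ca-R$.

Choose a sequence of points $x_n\in\varphi^{-1}(C)$, every tail of which is
dense in $\varphi^{-1}(C)$. Choose $a_n\in X$ with $(a_n,F(a_n))$ within
$2^{-n}$ of $(x_n,\varphi(x_n))$, and let $Y=\set{a_n:n<\w}$. Then
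$\cl Y\supseteq\varphi^{-1}(C)$, and every limit point of $F(Y)$ lies in $C$.
\end{proof}

Let $u$ be given by Theorem \ref{general}. As $u\cap J=\emptyset$, the
inclusion of $\Q$ in $\Ca$ shows that $u$ is not measure zero. Given $F$, take
$B\in u$ and $y$ as in $(**)$, and let $N$ be the set of nonisolated points of
$F(B)$. Since $N\sse R$ and $[y\rest n]$ is clopen, $N-[y\rest n]$ is finite
for every $n$. So the three sets $F(B)-N$, $N-\{y\}$ and $\{y\}$ are discrete.
They cover $F(B)$, and hence one of them has its preimage in $u$. \qed

\begin{theorem}\label{B}
Assume {\rm(P)} and {\rm(B)}. There is a measure zero ultrafilter that is not
scattered.
\end{theorem}

\noindent\emph{Proof.}
Let $J$ consist of the scattered subsets of $\Q$. For every $F$ let $I_F$ be
the ideal $I$ of subsets of $\Ca$ with null closure. The first lemma is an
easy relative of the additivity theorem for closed null sets of
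Bartoszy\'nski and Shelah \cite{BaS}.

\begin{lemma}
$I$ has the covering property.
\end{lemma}

\begin{proof}
Let $\LL\sse I$ with $0<|\LL|<\cc$. For $L\in\LL$ and $n<\w$ let
$\mathcal C_{L,n}$ be the collection of nonempty clopen $C\supseteq L$ with
$m(C)<2^{-n}$. Any finitely many of these collections have common members of
arbitrarily small measure, hence infinitely many common members. There are
only countably many clopen sets, so (P) gives distinct clopen sets $C_i$,
$i<\w$, such that each $\mathcal C_{L,n}$ contains all but finitely many of
them. The sets $L_k=\bigcap_{i\ge k}C_i$ are closed and null, and each
$L\in\LL$ is contained in one of them.
\end{proof}

The choice of one piece for each point in the next proof is taken from the
proof of \cite[Lemma 1.5]{B}.

\begin{lemma}
If $X\sse\Q$ is not scattered and $F:\Q\to\Ca$, then there is a nonscattered
$Y\sse X$ with $m(\cl{F(Y)})=0$.
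\end{lemma}

\begin{proof}
We define decreasing dense-in-itself sets $X_n$ and increasing finite sets
$E_n\sse X_n$. Let $X_0=d(X)$ and let $E_0\sse X_0$ be a singleton.

Given $X_n$ and $E_n$, fix $l$ with $|E_n|2^{-l}<2^{-n}$, and put
$Z_s=d(X_n\cap F^{-1}[s])$ for $s\in{}^l2$. The set $X_n-\bigcup_sZ_s$ is a
finite union of scattered sets, so $\bigcup_sZ_s$ is dense in $X_n$. Hence for
each $e\in E_n$ there is $s(e)$ with $e\in\cl{Z_{s(e)}}$. The set
\[
X_{n+1}=E_n\cup\bigcup_{e\in E_n}Z_{s(e)}
\]
is dense in itself. Its image lies in the closed set
$F(E_n)\cup\bigcup_e[s(e)]$, of measure less than $2^{-n}$. Form $E_{n+1}$ by
adding to $E_n$, for each $e\in E_n$, a point of $X_{n+1}-\{e\}$ within
$2^{-n}$ of $e$.

Now $Y=\bigcup_nE_n$ is nonempty and dense in itself. It is contained in every
$X_n$, so $\cl{F(Y)}$ is null.
\end{proof}

Let $u$ be given by Theorem \ref{general}. It contains no scattered set, so it
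is not scattered. If $B\in u$ and $y$ satisfy $(**)$, then $\cl{F(B)}$ is
covered by $\{y\}$ and the null sets $\cl{F(B)-[y\rest n]}$, $n<\w$. Thus $u$
is measure zero. \qed

\section{Limits of ultrafilters}

An ultrafilter is \emph{countable closed} \cite{Br} if it is an
$I$-ultrafilter for the family $I$ of sets with countable closure. Such an
ultrafilter is scattered, since a nonempty dense-in-itself set has perfect
closure. The ultrafilter below is a version of Baumgartner's $u^\w$, and the
proof that it is not discrete is his \cite[Theorem 2.6]{B}.

\begin{theorem}\label{C}
Assume {\rm(P)}. There is a countable closed, hence scattered, ultrafilter
that is not discrete.
\end{theorem}

\noindent\emph{Proof.}
List all functions from $\w$ to $\Ca$ as $F_\alpha$, $\alpha<\cc$. Using (P)
and the compactness of $\Ca$, choose recursively an infinite $A_\alpha\sse\w$,
almost contained in each earlier $A_\beta$, along which $F_\alpha$ converges.
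Let $u$ be a nonprincipal ultrafilter containing all the $A_\alpha$. Then $u$
is countable closed.

Write $\forall^un$ for ``for all $n$ in some member of $u$.'' For ultrafilters
$v_n$ on $\Q$ let $\lim_uv_n$ be the ultrafilter
$\set{A\sse\Q:\forall^un\ A\in v_n}$. The argument given for measure zero sums
in \cite[Theorem 2.5]{B} also yields the following.

\begin{lemma}\label{limit}
If every $v_n$ is countable closed, then so is $\lim_uv_n$.
\end{lemma}

\begin{proof}
Given $F:\Q\to\Ca$, let $y_n$ be its limit along $v_n$. Choose $B_n\in v_n$
such that $\cl{F(B_n)}$ is a countable subset of $[y_n\rest n]$, and choose
$A\in u$ such that $K=\cl{\set{y_n:n\in A}}$ is countable. Then
$B=\bigcup_{n\in A}B_n$ belongs to $\lim_uv_n$. A point outside $K$ has a
neighborhood meeting $[y_n\rest n]$ for only finitely many $n\in A$. So
$\cl{F(B)}$ is contained in the countable set
$K\cup\bigcup_{n\in A}\cl{F(B_n)}$.
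\end{proof}

Identify $\Q$ with $[\w]^{<\w}$ by characteristic functions, and define
ultrafilters $u_k$ on $\Q$ by
\[
A\in u_k\iff\forall^un_1\cdots\forall^un_k\ \ \{n_1,\dots,n_k\}\in A.
\]
Then $u_0$ is principal, and $u_{k+1}$ is the limit along $u$ of the images of
$u_k$ under the maps $s\mapsto s\cup\{n\}$. An image of an $I$-ultrafilter is
an $I$-ultrafilter, as one sees by composing maps. So by Lemma \ref{limit}
every $u_k$ is countable closed, and so is $v=\lim_uu_k$.

Finally we show that no member of $v$ is discrete. Since $s\cup\{n\}\to s$ as
$n\to\infty$, the closure in $\Q$ of a member of $u_{k+1}$ belongs to $u_k$,
and therefore to every $u_j$ with $j\le k$. Also $[\w]^k\in u_k$, because $u$
is nonprincipal. Given $A\in v$, choose $j<k$ with $A\in u_j\cap u_k$. Then
\[
A\cap[\w]^j\cap\cl{A\cap[\w]^k}\in u_j,
\]
and any element of this set is a nonisolated point of $A$. \qed

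\medskip
This supplies the last of the three examples, and Theorem \ref{main} is
proved.

\end{document}
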